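# Maximal rank for $\wedge^qT_{\mathbf P^n}$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fix an integer $q$. We prove that, for $n$ large and for *every* $s\ge n+1$, the last $q$ modules in the minimal free resolution of $s$ general points of $\mathbf P^n$ are those predicted by the Minimal Resolution Conjecture. In all, only finitely many pairs $(n,s)$ violate the conjecture in one of these $q$ places. The ground field is algebraically closed. When the points lie on a quadric its characteristic must be zero or at least $q$; otherwise it is arbitrary.

## 1. Introduction

Let $Z$ be a set of $s\ge n+1$ general points of $\mathbf P^n$ over an algebraically closed field $\mathbf k$. Write $I\subset S=\mathbf k[x_0,\dots,x_n]$ for its ideal and $d\ge2$ for the least degree of a form in $I$. The minimal free resolution has the shape
$$0\to L_{n-1}\to\dots\to L_0\to I\to0,\qquad L_p=S(-d-p-1)^{a_p}\oplus S(-d-p)^{b_p},$$
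where
$$a_{p-1}=h^1(\mathcal I_Z\otimes\Omega^p(d+p)),\qquad b_p=h^0(\mathcal I_Z\otimes\Omega^p(d+p)).$$
The Minimal Resolution Conjecture of Lorenzini [Lo] predicts
$$b_p=\binom np\max\{0,\mu_p-s\},\qquad a_{p-1}=\binom np\max\{0,s-\mu_p\},\qquad \mu_p=\binom{n+d-1}{n}\frac{n+d}{d+p}.\tag{1}$$

For $p=n$ these formulas follow from the Hilbert function. For $p=n-1$ they give the Cohen–Macaulay type, and hold for all $s$ by Trung and Valla [TV] and Lauze [La]. We treat any fixed distance from the end of the resolution, again for all $s$.

**Theorem 1.** *Fix $q\ge1$, and suppose that $\mathbf k$ has characteristic zero or at least $q$. There is an integer $n_0(q)$ such that (1) holds for all $n\ge n_0(q)$, all $s\ge n+1$ and all $p\ge n-q$. Moreover, there are only finitely many pairs $(n,s)$ for which (1) fails at some $p\ge n-q$. For sets with $d\ge3$, both assertions hold in every characteristic.*

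The whole conjecture is known for $n\le4$ (see [EPSW] for references), and Hirschowitz and Simpson [HS] proved it when $s$ is very large in terms of $n$. It is false for every $n\ge6$, $n\neq9$, by Eisenbud and Popescu [EP] and Eisenbud, Popescu, Schreyer and Walter [EPSW]. In particular, for each $q\ge3$ it fails at $p=n-q$ when $n=\binom{q+1}2$ and $s=n+q+2$. So exceptions do occur in Theorem 1, and $n_0(q)$ grows at least quadratically. Our proof gives no comparable upper bound for $n_0(q)$, and does not settle the middle of the resolution.

We start with one step of the vector Horace method of [HS] and [La]. Iterating that method lowers the dimension and the degree, and so runs into the counterexamples. We instead solve the residual problem directly. The main difficulty is that the rank $\binom nq$ can far exceed the number of points, while the Horace step leaves an uncontrolled fraction of a point. We absorb this fraction by making few points simulate a matrix of size $(q+1)\binom nq$ with no vanishing minor. Large degrees and degree two need separate arguments.

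## 2. Reduction of the problem

Put
$$E=E(n,q,d)=\Omega^{n-q}_{\mathbf P^n}(n-q+d)\simeq(\wedge^qT_{\mathbf P^n})(d-q-1),\qquad V=H^0(E).$$
The rank of $E$ is $\rho=\binom nq$, and Bott's formula gives $\dim V=\rho\mu$, where
$$\mu=\mu(n,q,d)=\binom{n+d-1}{n}\frac{n+d}{n+d-q}.$$

**Statement $\mathbf R(n,q,d)$.** For every $s$, the evaluation of $V$ at $s$ general points has maximal rank.

This gives (1) for $p=n-q$. It suffices to check it for $s=\lfloor\mu\rfloor$ and $s=\lceil\mu\rceil$, and it is trivial when $\rho=1$.

We describe $V$ on $\mathbf A^n=\{x_0\ne0\}$. Let $u_1,\dots,u_n$ be the standard basis of $\mathbf k^n$. Let $\Lambda=\wedge^q\mathbf k^n$, with basis $(u_J)_{|J|=q}$, and for $P\ne0$ put $\Lambda_P=P\wedge(\wedge^{q-1}\mathbf k^n)$. Write $A_e$ for the polynomials of degree at most $e$ in $x=(x_1,\dots,x_n)$, and $H_e$ for the forms of degree $e$. The part of degree $e$ of a polynomial $\beta$ is denoted by $\beta_e$.

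A section of $E$ is a form $\omega+dx_0\wedge\omega'$ with coefficients of degree $d$, killed by the Euler field. This means $x_0\omega'=-\iota_x\omega$. Identify $\wedge^{n-q}(\mathbf k^n)^*$ with $\Lambda$, so that contraction becomes exterior product. Then
$$V=(\Lambda\otimes A_{d-1})\oplus V',\qquad V'=\{\beta\in\Lambda\otimes H_d:\ x\wedge\beta(x)=0\}.\tag{2}$$
Here $V'$ is the space of sections of $E(n-1,q-1,d)$ on the hyperplane at infinity, a bundle whose fibre at $P$ is $\Lambda_P$. With $\mu'=\mu(n-1,q-1,d)$ we therefore have $\mu=\dim A_{d-1}+\frac qn\mu'$. A section $\beta\in V$ vanishes at a point $P$ at infinity exactly when
$$\beta_d(P)=0\quad\text{and}\quad\beta_{d-1}(P)\in\Lambda_P.$$

## 3. The statement RP and a Horace lemma

**Statement $\mathbf{RP}(n,q,e,\sigma)$.** There are nonzero vectors $P_0,\dots,P_\sigma\in\mathbf k^n$ with the following property. For every subspace $B\subset\Lambda$ and every $z\ge0$, there are $Q_1,\dots,Q_z\in\mathbf A^n$ such that the conditions
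$$\beta_e(P_0)\in B,\qquad\beta_e(P_i)\in\Lambda_{P_i}\ \ (1\le i\le\sigma),\qquad\beta(Q_j)=0\ \ (1\le j\le z)\tag{3}$$
on $\beta\in\Lambda\otimes A_e$ have maximal rank.

The rank meant is that of the map to $\Lambda/B\oplus\bigoplus\Lambda/\Lambda_{P_i}\oplus\Lambda^z$. We call the $P_i$ *partial points* and the $Q_j$ *full points*. A full point may be specialized to a point $Q$ at infinity, where its condition becomes $\beta_e(Q)=0$.

**Remark 1.** Suppose a linear map depends algebraically on a parameter $y$, a subspace $B\subset\Lambda$ and further parameters $Q$. The pairs $(y,B)$ for which some $Q$ gives maximal rank form an open set. Since Grassmannians are complete, the $y$ for which this holds for *all* $B$ also form an open set. In particular, as only finitely many $z$ matter, the $P_i$ in $\mathbf{RP}$ may be taken general.

The next lemma is a version of the differential Horace lemma of [HS].

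**Lemma 1.** *For $q\geq 1$ and $d\ge2$, the statements $\mathbf R(n-1,q-1,d)$ and $\mathbf{RP}(n,q,d-1,\lfloor\mu'\rfloor)$ imply $\mathbf R(n,q,d)$.*

**Proof.** Put $e=d-1$ and $\sigma=\lfloor\mu'\rfloor$, and take $P_0,\dots,P_\sigma$ general. The evaluation of $V'$ at $P_1,\dots,P_\sigma$ is surjective. Evaluation at $P_0$ maps its kernel $K'$ isomorphically onto a subspace $B\subset\Lambda$. Choose the $Q_j$ for this $B$.

Consider the points $P_1,\dots,P_\sigma$ at infinity, the points $Q_j$, and the affine point $P_0/\varepsilon$. We must examine the conditions remaining on sections $\varepsilon\kappa+\beta$, with $\kappa\in K'$ and $\beta\in\Lambda\otimes A_e$. Multiply the condition at $P_0/\varepsilon$ by $\varepsilon^e$. At $\varepsilon=0$ it becomes $\kappa(P_0)+\beta_e(P_0)=0$, and the other conditions become those of (3). Eliminating $\kappa$ leaves exactly (3).

So the rank is maximal for every $s\ge\sigma+1$. This suffices, since $\mu-\mu'=d\binom{n+d-1}{d-1}/(n+d-q)\ge1$. ∎

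## 4. Absorbing a fraction of a point

In this section and the next, $q$ is fixed and $n$ tends to infinity.

**Lemma 2.** *There is an integer $L=O(\log^3n)$ with the following property. Let $0\le r<n$, and put $N=nL+r$ and $m_0=qL+q+1$. There are nonzero vectors $f_1,\dots,f_N\in\mathbf k^n$ such that:*

- *each $f_\nu$ has at most three nonzero coordinates, and each index lies in the support of at most $3L+1$ of the $f_\nu$;*
- *for every subspace $B\subset\Lambda$ and every $m\le m_0$, there is a scalar matrix $(c_{\kappa\nu})$ for which*
$$B\oplus\bigoplus_{\nu=1}^N\Lambda_{f_\nu}\longrightarrow\Lambda^m,\qquad(\gamma_0,\dots,\gamma_N)\mapsto\Big(\sum_\nu c_{\kappa\nu}\gamma_\nu\Big)_{1\le\kappa\le m}$$
*has maximal rank, and is injective if $m=m_0$.*

**Proof.** Call a matrix *sparse* if it is block diagonal for some partition of $\{1,\dots,n\}$ into sets of size at most three. An *elementary operator* on $\Lambda$ is $\wedge^qg$, where $g$ is sparse with distinct nonzero eigenvalues.

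A *circuit* of length $L$ has inputs in $\Lambda$ and computes $L$ further elements in turn. Each is an elementary operator applied to a scalar combination of the inputs and the earlier elements. The outputs are scalar combinations of the inputs and the computed elements. Lengths add under sums and compositions.

*First step: operators of bounded length.* An invertible sparse $g$ equals $h\cdot h^{-1}g$, with $h$ general of the same block shape. So $\wedge^qg$ has length at most two. For any sparse $g$, interpolation of the polynomial $\wedge^q(g+t\cdot\mathrm{id})$ shows that $\wedge^qg$ has bounded length.

Permutations of the coordinates have bounded length, being products of two involutions. So does the projector onto the span of those $u_J$ for which $J$ meets a given set $Y$ exactly once. Indeed it is the coefficient of $t$ in $\wedge^qg_t$, where $g_t$ multiplies the coordinates in $Y$ by $t$.

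*Second step: an endomorphism $X$ of $\Lambda^{q+1}$, of length $O(\log^3n)$, all of whose minors are nonzero.* Take $b\in\{2,3\}$ different from the characteristic, and $\ell$ with $qb^\ell\le n<qb^{\ell+1}$. Choose $q$ disjoint sets of $b^\ell$ indices. The $u_J$ for which $J$ meets each set once span a subspace
$$\Lambda_0\simeq(\mathbf k^b)^{\otimes q\ell},$$
whose coordinate projector has bounded length.

A random permutation sends a given $u_J$ into $\Lambda_0$ with probability at least $(3q)^{-q}$. Hence there are permutations $\pi_1,\dots,\pi_h$, with $h=O(\log n)$, such that each $u_J$ is sent into $\Lambda_0$ by one of them. Send $u_J$ to $\pi_iu_J$ in the $i$-th copy of $\Lambda_0$, where $i$ is the first index that works. Doing this on $q+1$ copies of $\Lambda$ gives a map
$$U:\Lambda^{q+1}\to\Lambda_0^a,$$
where $a=O(\log n)$ is a power of $b$. Up to sign, $U$ takes basis vectors to distinct basis vectors. Both $U$ and its transpose are built from the $\pi_i^{\pm1}$ and the projector, and have length $O(\log^2n)$.

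Now $\Lambda_0^a\simeq(\mathbf k^b)^{\otimes\ell'}$ with $\ell'=O(\log n)$. An operator on one tensor factor is either a scalar matrix acting on the $a$ copies, or is induced on each copy by a sparse matrix. So operators on one or two tensor factors have length $O(\log n)$.

Let $M=b^{\ell'}$, let $\zeta$ be a primitive $M$-th root of unity, and put $F=(\zeta^{ij})_{0\le i,j<M}$. Up to the order of its rows, $F$ is a product of $\ell'$ operators on one factor and $\binom{\ell'}2$ diagonal operators on two factors. This is the Cooley–Tukey factorization, in the form used for the quantum Fourier transform [CT, C]. The matrix $D=\operatorname{diag}(t^j)$ is a product of $\ell'$ operators on one factor. For general $t$,
$$(FDF^{-1})_{ij}=\frac{(1-t^M)\zeta^j}{M(\zeta^j-t\zeta^i)}.$$
This is a Cauchy matrix with rescaled columns, so all its minors are nonzero. A conjugate $Y$ of it by a permutation matrix has length $O(\log^3n)$. Take $X=U^{\mathsf T}YU$, which up to signs is a submatrix of $Y$.

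*Third step: an arbitrary subspace.* Let $T(t)$ act on the $i$-th copy of $\Lambda$ as $t^{i2^{n+1}}\wedge^q\operatorname{diag}(t^{2^j})$. Its weights on the standard basis of $\Lambda^{q+1}$ are distinct.

Let $K\subset\Lambda^{q+1}$ be any subspace. For general $t$, every set of rows of $XT(t)$ has maximal rank on $K$. To see this, pass to a subspace of $K$ or to a subset of the rows so that the matrix is square, and expand its determinant by Cauchy–Binet. Among the nonzero Plücker coordinates of $K$ exactly one has least weight, and it is multiplied by a nonzero minor of $X$.

Let $L$ be the length of our circuit for $XT(t)$. Its $L$ sparse matrices have eigenbases whose vectors have at most three nonzero coordinates. These bases do not depend on $t$. The $f_\nu$ are the vectors of these $L$ bases, followed by $u_1,\dots,u_r$.

*Fourth step: from the circuit to equations.* Let $g$ have eigenbasis $v_1,\dots,v_n$ and distinct eigenvalues $\theta_i$. Given $y\in\Lambda$, consider the $q$ equations
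$$\sum_i\gamma_i=y,\qquad\sum_i\theta_i^\kappa\gamma_i=0\quad(0<\kappa<q),\qquad\gamma_i\in\Lambda_{v_i}.$$
In the coordinate $v_J$ they form a Vandermonde system in the $q$ unknowns indexed by $i\in J$. So they have a unique solution. Since $\prod_{j\in J}(\theta_i-\theta_j)=0$ for $i\in J$, it satisfies
$$(-1)^{q-1}\sum_i\theta_i^q\gamma_i=(\wedge^qg)y.$$

A Vandermonde matrix likewise embeds $\bigoplus_{i\le r}\Lambda_{u_i}$ in $\Lambda^q$. Hence a scalar matrix identifies $B\oplus\bigoplus_{i\le r}\Lambda_{u_i}$ with a subspace $K\subset\Lambda^{q+1}$. Use $K$ as the input, and impose the $q$ equations above for each step of the circuit. This gives a surjection onto $\Lambda^{qL}$ whose kernel is $K$.

On this kernel the $q+1$ outputs of $XT(t)$ are scalar combinations of the $\gamma_\nu$. Add them one at a time to the list of equations. By the third step, every initial segment of the list has maximal rank. ∎

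## 5. Proof of the statement RP

**Lemma 3.** *Fix $q\ge1$ and $e\ge2$. For $n$ large, $\mathbf{RP}(n,q,e,\sigma)$ holds with $\sigma=\lfloor\mu(n-1,q-1,e+1)\rfloor$.*

**Proof.** Write $\sigma=n\xi+N$, with $N=nL+r$ as in Lemma 2. We use $N+1$ partial points to realize Lemma 2 on a space $W_1$ of monomials. The other $n\xi$ will tend to the coordinate points.

*First step: the space $W_1$.* There is a set of at least $n/(6L+3)$ indices that meets the support of each $f_\nu$ at most once. Inside it we choose, disjointly, a set $C_0$ of $e-2$ indices and two *grids*. The $k$-th grid has $h_k$ row indices and $h_k+m_0$ column indices. Its last $m_0$ columns are called auxiliary. Its *cells* are the monomials $x_ix_j\prod_{c\in C_0}x_c$, with $i$ a row and $j$ a column.

Take $h_1=\lceil\sqrt{N+1}\rceil$. The number $N_2$ of vectors $f_\nu$ whose support meets the first grid is at most $n^{1/2+o(1)}$. Take $h_2=\lceil\sqrt{N_2}\rceil$. Assign distinct non-auxiliary cells $M_\nu$ to $\nu=0,\dots,N$, using the second grid for these $N_2$ indices and the first grid for the others.

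Let $W_1$ be spanned by the $M_\nu$ and the auxiliary cells, and let $C$ be the set of all indices chosen. The number of auxiliary cells, the number of cells outside $W_1$, and $|C|$ are all at most $n^{1/2+o(1)}$.

For a monomial $M$, let $1_M$ be the indicator vector of its variables. Put $P_0=1_{M_0}$ and $P_\nu=f_\nu+\delta1_{M_\nu}$. For general $\delta$, the only monomial of $W_1$ that is nonzero at $P_\nu$ is $M_\nu$. So on $\Lambda\otimes W_1$ these partial points impose $\gamma_0\in B$ and $\gamma_\nu\in\Lambda_{P_\nu}$, where $\gamma_\nu$ is the coefficient of $M_\nu$. As $\delta\to0$, the space $\Lambda_{P_\nu}$ tends to $\Lambda_{f_\nu}$.

Every linear form on $W_1$ supported on one row is evaluation at a point at infinity. For each row and each $\kappa\le m_0$, use a full point to set the coefficient of the $\kappa$-th auxiliary cell equal to $\sum c_{\kappa\nu}\gamma_\nu$, summed over the $M_\nu$ in that row. (Put $c_{\kappa\nu}=0$ for $\kappa>m$.) The sum of the coefficients in the $\kappa$-th auxiliary columns of both grids is also an evaluation. It imposes the $\kappa$-th equation of Lemma 2. By that lemma and Remark 1, we can fix $\delta$ so that:

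$(*)$ For every $B$, the partial points $P_0,\dots,P_N$ and any given number of suitable full points at infinity have maximal rank on $\Lambda\otimes W_1$. Without full points, the conditions are independent.

*Second step: a subspace $W$ of small codimension.* For each index $i$ define a set $D(i)$ as follows. If $i$ is a row of a grid, $D(i)$ is the set of columns of that grid, and conversely. If $i\in C_0$, then $D(i)=C\setminus C_0$. If $i\notin C$, then $D(i)=\emptyset$. For a monomial $M$ of degree $e$, put
$$v(M)=\{i:\ x_i\text{ has maximal exponent in }M,\text{ and }M\text{ involves no index of }D(i)\}.$$
Cells have $v(M)=\emptyset$.

We construct a limit of subspaces of $A_e$ cut out by independent points, which $f\mapsto f_e$ maps isomorphically onto a subspace $W\subset H_e$. This $W$ will contain $W_1$ and have codimension $o(n^{e-1})$ in $H_e$. Each $f\in W$ will satisfy:

(a) A monomial $M\notin W_1$ does not occur in $f$ if $v(M)=\emptyset$, or if $M$ has at most $e-2$ variables, or if $M$ involves $C$ and is not squarefree.

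(b) Let $M$ be squarefree of degree $e-2$ and not involve $C$. If at most $q$ of the monomials $x_i^2M$ occur in $f$, then none does.

(c) Let $M$ be squarefree of degree $e-1$ and involve $C$, and suppose all monomials of $f$ are squarefree. If at most $q$ of the monomials $x_jM$ with $j\in v(x_jM)$ occur in $f$, then none does.

We impose conditions in turn, discarding any that is redundant. Each of them vanishes on $W_1$. Fix distinct scalars $\theta_1,\dots,\theta_n$.

There are $o(n^{e-1})$ monomials in (a). Indeed, those which are not squarefree number $O(|C|n^{e-2})$. The squarefree ones are cells outside $W_1$ if $e=2$, and number at most $|C|^e$ if $e\ge3$. For each such monomial, a bounded number of points at infinity forces $f_e$ to vanish on the coordinate subspace of its variables. This gives (a).

For (c), impose $f_e(1_M)=0$, and then $\sum_j\theta_j^\kappa\,\partial_jf_e(1_M)=0$ for $0\le\kappa<q$. The sum runs over the $j$ with $x_j\nmid M$ and $j\in v(x_jM)$. These conditions are limits of point conditions, and there are $O(|C|n^{e-2})$ of them. When $f_e$ is squarefree, $\partial_jf_e(1_M)$ is the coefficient of $x_jM$. So (c) follows by Vandermonde.

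For (b), let $n'=n-|C|$. Consider the rational normal curve given by $x_i=1/(t-\theta_i)$ for $i\notin C$ and $x_i=0$ for $i\in C$. Choose on it a set $\Delta$ of $n'+1$ points including the origin, and a set $\Delta'\supset\Delta$ of $n'+1+q$ points. Make $f$ vanish on the sumset $\Delta'+(e-2)\Delta$. This consists of $(e-1)\Delta$ and $O(n^{e-2})$ other points.

The nonzero vectors of $\Delta$ are a basis of the subspace $x_C=0$. In that basis, $(e-1)\Delta$ is the set of integer points $\alpha\geq 0$ with $|\alpha|\le e-1$, with entries less than the characteristic if that is positive. By Newton interpolation it imposes independent conditions on $A_{e-1}$. It therefore imposes none on the leading forms $f_e$.

For $M$ as in (b), the operator $\partial_M=\prod_{x_i\mid M}\partial_i$ is a combination of products of $e-2$ derivatives along vectors of $\Delta$. Apply the corresponding finite differences to $f$. The result is a polynomial of degree at most two that vanishes on $\Delta'$ and has quadratic part $\partial_Mf_e$. On the curve it has a double pole at $\theta_i$ exactly when $x_i^2M$ occurs in $f_e$; for $x_i\mid M$ we use (a) here. If there are at most $q$ double poles, this rational function has more zeros than poles, so it is zero. This gives (b).

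Finally, impose just enough general affine points to remove the remaining polynomials of degree less than $e$. This does not change the space $W$ of leading forms. By semicontinuity it now suffices to work on $\Lambda\otimes W$, with full points at infinity.

*Third step: the specialization.* Write $W=W_1\oplus W_2\oplus W_3$. Here $W_2\oplus W_3$ consists of the forms containing no monomial of $W_1$, and $W_2$ consists of the squarefree forms among them. Deleting the squarefree terms maps $W_3$ isomorphically onto a space $\overline W_3$. Put
$$\overline W=W_2\oplus\overline W_3,\qquad z_0=\dim\overline W-(n-q)\xi.$$
We have $\dim\overline W=\dim H_e-N+o(n^{e-1})$ and $\sigma=\frac{n+e}{n+e+1-q}\dim H_e+O(1)$. Hence
$$z_0=\frac{n+eq}{n(n+e+1-q)}\dim H_e+o(n^{e-1}),\qquad\text{so}\qquad z_0\sim\xi\sim\frac{n^{e-1}}{e!}.$$

For each $i$, take $\xi$ partial points $u_i+\varepsilon\tau$, each with its own general $\tau$ vanishing on $\{i\}\cup D(i)$. Also take $z_0$ general full points $Q$ at infinity with $x_C=0$. Write an element of $\Lambda\otimes W$ as $\beta=\beta^{1}+\beta^{2}+\varepsilon\beta^{3}$ with $\beta^k\in\Lambda\otimes W_k$, and let $\bar\beta\in\Lambda\otimes\overline W$ correspond to $(\beta^2,\beta^3)$. By (a) and the definition of $D(i)$,
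$$\lim_{\varepsilon\to0}\varepsilon^{1-e}\beta(u_i+\varepsilon\tau)=\sum_{M:\ i\in v(M)}\bar\beta_M\,M(u_i+\tau),\qquad\lim_{\varepsilon\to0}\beta(Q)=\beta^2(Q).\tag{4}$$
The limit conditions thus involve $\bar\beta$ only. We show below that they form an invertible square system. With $(*)$, the whole system at $\varepsilon=0$ is then block triangular of maximal rank, for every $B$ and any number of further full points. It is surjective when there are no further points. Remark 1 supplies a suitable $\varepsilon\ne0$, and the lemma follows.

*Fourth step: invertibility.* The space $\Lambda/\Lambda_{u_i}$ has as basis the $u_J$ with $i\notin J$, so the system splits according to $J$. Since the parameters are general, we may treat each $J$ separately.

As $\tau$ varies, the first expression in (4) spans the space $T_i\subset\overline W^*$ generated by the coefficients of the $M$ with $i\in v(M)$. As $Q$ varies, the second spans the space $T_0$ generated by the coefficients of the squarefree monomials not involving $C$. We need a basis of $\overline W^*$ consisting of $\xi$ forms from the $i$-th family for each $i\notin J$, and $z_0$ forms from the last family.

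Rado's theorem [R] says that finitely many sets of vectors have independent representatives if any $j$ of the sets span at least $j$ dimensions. So it suffices to prove, for each set of indices $Y\supset J$,
$$\operatorname{codim}\Big(T_0+\sum_{i\notin Y}T_i\Big)\le\xi(|Y|-q),\qquad\operatorname{codim}\sum_{i\notin Y}T_i\le\xi(|Y|-q)+z_0.\tag{5}$$

Consider an element of $\overline W$ annihilated by the first sum. Each of its monomials has $\emptyset\ne v\subset Y$ and is of one of two kinds. It is either $x_i^2M$ with $i\in Y$ and $M$ as in (b), or a squarefree $x_jM$ with $j\in v(x_jM)\subset Y$ and $M$ as in (c). (If the squarefree monomial has only one index in $C$, take $j\notin C$.) When $Y=J$, properties (b) and (c) show that the element is zero. In general there are at most $|Y|(|C|+1)n^{e-2}=o(\xi)|Y|$ such monomials. This proves the first inequality.

Suppose $|Y|\le n/2$. Omitting $T_0$ raises the codimension by at most $\binom{|Y|}e\le(\frac12+o(1))\xi|Y|$. This proves the second inequality when $|Y|\ge3q$. When $|Y|<3q$, the codimension is $o(n^{e-1})$, which is less than $z_0$.

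Suppose finally that $k=n-|Y|<n/2$. The second inequality says $\dim\sum_{i\notin Y}T_i\ge k\xi$, and we may assume $k\ge1$. The number of squarefree monomials having an index outside $Y$ is
$$\binom ne-\binom{n-k}e\ge\frac{3k}{2n}\binom ne.$$
At most $k|C|n^{e-2}$ of them have two or more indices in $C$. For the others, $v(M)$ is the whole support. Also $W_2$ has codimension $o(n^{e-1})$ in the span of the squarefree monomials outside $W_1$. So the dimension is at least $(\frac32-o(1))k\xi$. This proves (5). ∎

## 6. The main theorem

**Theorem 2.** *Fix $q\ge1$. The statement $\mathbf R(n,q,d)$ holds:*

*(i) for each fixed $d\ge3$, when $n$ is large;*

*(ii) for all $d\ge5q+3$ simultaneously when $n$ is large, and for each fixed $n\geq q$ when $d$ is large;*

*(iii) for $d=2$ and $n$ large, if $(q-1)!$ is invertible in $\mathbf k$.*

Theorem 1 follows on applying this to $1,\dots,q$. Indeed (i) is needed for only finitely many $d$, and the last assertion of (ii) leaves finitely many $s$ for each $n<n_0(q)$.

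Part (i) follows from Lemmas 1 and 3 by induction on $q$, starting from the line bundle $E(n,0,d)$. It remains to prove the other two parts.

### Proof of (ii)

We may assume $1\le q\le n-1$. Put $g=\mu'/n$, so that $g\ge\frac1n\binom{n+d-2}{d-1}$.

**Lemma 4.** *Suppose the values of $K\subset V$ at a general point span a space of dimension $r$. Then $\dim K\le r\mu$. If $0<r<\rho$, then $\dim K\le r\mu-g$.*

**Proof.** We use induction on $n$; the first assertion is trivial for a bundle of rank one. Subspaces of given dimension and of generic rank at most $r$ form a closed $GL_{n+1}$-stable set. By Borel's fixed point theorem we may assume that $K$ is stable under the triangular affine group. This may lower $r$, which does no harm.

The values of $K$ at every point of $\mathbf A^n$ then span the same space $F\subset\Lambda$. It has a basis $(u_J)_{J\in\mathcal F}$, where $\mathcal F$ is stable under replacing an index by a smaller one. Let $n_i$ be the number of $J\in\mathcal F$ containing $i$. Then $\sum n_i=rq$. Moreover $n_i=n_{i+1}$ only if $\mathcal F$ is invariant under the transposition $(i,i+1)$. So $\min n_i\le rq/n$, and $\min n_i\le(rq-1)/n$ if $0<r<\rho$.

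The image of $K$ in $V'$ takes its values at a general $P$ in $F\cap\Lambda_P$. By semicontinuity this space has dimension at most $\min n_i$. By (2) and induction, $\dim K\le r\dim A_{d-1}+\mu'\min n_i$. ∎

The next lemma uses the stationarity argument of Ådlandsvik [Å] and Blomenhofer–Casarotti [BC].

**Lemma 5.** *Let $V_0\subset V$ have codimension less than $g$, and let $V_j\subset V_0$ be the subspace vanishing at $j$ general points. If $\dim V_0-j\rho\ge\rho^2$, then $\dim V_j=\dim V_0-j\rho$. If $\dim V_0-j\rho\le-\rho^2$, then $V_j=0$.*

**Proof.** Let $r_j$ be the generic rank of $V_j$. This sequence is non-increasing, and $\dim V_{j+1}=\dim V_j-r_j$.

Suppose $r_{j+1}=r_j=r$ with $0<r<\rho$. The span $F$ of $V_j$ in the generic fibre is unchanged when a point is added. It is therefore unchanged when one point is exchanged for another, so it does not depend on the points. Put $K=V_0\cap F$. Each of the $j$ points imposes $r$ conditions on $K$, whence
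$$\dim K-jr=\dim V_j\ge\max\{0,\dim V_0-j\rho\}\ge\tfrac r\rho(\dim V_0-j\rho).$$
Thus $\dim K\ge\frac r\rho\dim V_0>r\mu-g$, contradicting Lemma 4.

So from the first index $j_0$ with $r_{j_0}<\rho$, the $r_j$ decrease strictly until they vanish. It follows that $0\le\dim V_0-j_0\rho<\rho^2$ and $V_{j_0+\rho}=0$. ∎

**Lemma 6.** *Put $a=4\rho^2$. Suppose that $g>10\rho^5$, and that $A_{d-1}\to\mathcal O/\mathfrak m^a$ is surjective for some smooth surface germ $(\mathcal O,\mathfrak m)$ in $\mathbf A^n$. Then $\mathbf R(n,q,d)$ holds.*

**Proof.** Let $V_0$ be the space of sections that vanish modulo $\mathfrak m^{a-1}$ on the surface. It surjects onto $\Lambda\otimes N$, where $N=\mathfrak m^{a-1}/\mathfrak m^a$ has dimension $a$. The kernel of this surjection has codimension $\rho\binom{a+1}2\le10\rho^5$ in $V$, so Lemma 5 applies to every subspace containing it.

Choose $j$ with $\rho^2\le\dim V_0-j\rho<\rho^2+\rho$. Take $j$ independent generic points, over an algebraically closed extension of $\mathbf k$, and let $K=V_j$. Then $\dim K=\dim V_0-j\rho$.

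We claim that every nonzero element of $K$ maps to a tensor of rank $\rho$ in $\Lambda\otimes N$. Otherwise some such element maps into $\Lambda'\otimes N$ for a hyperplane $\Lambda'$. This hyperplane is defined over a field of transcendence degree less than $\rho$ over $\mathbf k$. Over that field, at least $j-\rho$ of our points remain independent and generic. The preimage of $\Lambda'\otimes N$ has dimension $\dim V_0-a\le(j-\rho)\rho-\rho^2$. By Lemma 5 it contains no nonzero section vanishing at those points. This proves the claim.

Consider $t$ linear forms on $N$, and the resulting map $K\to\Lambda^t$. By the claim, killing a given nonzero element of $K$ imposes $t\rho$ independent linear conditions on the forms. Counting dimensions over $\mathbf P(K)$ shows that the map is injective for general forms if $t\rho\ge\dim K$. If $t\rho<\dim K$, the same count on a subspace of dimension $t\rho$ shows that it is surjective.

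For $t\le a$, the common kernel of the forms defines an ideal between $\mathfrak m^a$ and $\mathfrak m^{a-1}$. The corresponding scheme lies on a smooth surface, so it is a limit of distinct points [F]. Together with the $j$ points, it has maximal rank on $V$. The values $t=\lfloor\dim K/\rho\rfloor$ and $t=\lceil\dim K/\rho\rceil$ give $s=\lfloor\mu\rfloor$ and $s=\lceil\mu\rceil$. ∎

To apply Lemma 6, take the surface $(y,y')\mapsto(y^i,y'^{\,i})_{i\in D}$, where $1\in D$ and $|D|\le n/2$, with any remaining coordinates zero. The surjectivity hypothesis holds if every integer in $[0,a)$ is a sum of at most $(d-1)/2$ elements of $D$.

For fixed $n$ and large $d$, take $D=\{1\}$, and note that $g\to\infty$.

For $d\ge5q+3$, put $h=2q+1$ and $b=\lfloor n/2h\rfloor$, and take $D=\{cb^l:1\le c<b,\ 0\le l<h\}$. We have $2h\le d-1$. For large $n$ we also have $b^h>4\rho^2$ and $g\ge\frac1n\binom{n+5q+1}{5q+2}>10\rho^5$. This proves (ii). ∎

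### Proof of (iii)

Here $\mu=n+q+1+\frac{q(q-1)}{n+2-q}$. For large $n$ we therefore need surjectivity at $n+q+1$ points and injectivity at $n+q+2$ points.

For surjectivity, place the points on a rational normal curve $C$. Then $E|_C=\mathcal O_{\mathbf P^1}(n+q)^\rho$. Also $H^1(\mathcal I_C\otimes E)=0$, because $\mathcal I_C$ is $2$-regular and the bundle $E(-1)$ is $0$-regular.

For injectivity we pass to the Gale transform, as in [EP]. Let $G=\mathbf k^t$ with $t=q+1$, and let $(w_i)_{i\in X}$ be a large finite set of independent generic vectors of $G$. Let $U_X$ be the vector space with generators $P_i$, $i\in X$, and relations $\sum_i\ell(w_i)P_i=0$ for $\ell\in G^*$. Let $w\mapsto\bar w$ be a quotient map $G\to Q$, where $\dim Q=r+1\ge2$. Define $K_Q(X)$ to be the homology of
$$\wedge^{r-1}U_X\longrightarrow\bigoplus_{i\in X}\wedge^{r-1}(U_X/P_i)\longrightarrow Q\otimes\wedge^rU_X,\qquad(\alpha_i)\mapsto\sum_i\bar w_i\otimes P_i\wedge\alpha_i.$$

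Suppose $|X|=n+q+2$, so that $\dim U_X=n+1$. By the Euler sequence, a section of $E$ is a linear map $\beta:U_X\to\wedge^qU_X$, modulo the maps $P\mapsto P\wedge\alpha$. It vanishes at $P_i$ when $\beta(P_i)=P_i\wedge\alpha_i$ for some $\alpha_i$. If this holds for all $i$, then $(\alpha_i)$ is a cocycle for $Q=G$. So it suffices to show that $K_G(X)=0$ for $|X|$ large.

A class that survives for all large $X$ will produce a rational solution of a functional equation. We first study that equation. For a function of a variable $z\in G$, put
$$\nabla f=\sum_{b=0}^t(-1)^b\det(z^0,\dots,\widehat{z^b},\dots,z^t)f(z^b),\qquad\delta f=f(z)-f(z').$$
Thus $\nabla$ kills linear functions. A subscript indicates the variable on which an operator acts, and $\nabla_\Sigma=\prod_{i\in\Sigma}\nabla_i$.

Let $a_j(z_1,\dots,z_r)$ be a rational function that is homogeneous of degree zero in $z_j$. Call it *trivial* if $\delta_j\prod_{i\ne j}\nabla_i\,a_j=0$. Specializing the auxiliary variables gives an equivalent condition: $a_j$ is the sum of a function independent of $z_j$ and of functions each linear in some $z_i$ with $i\ne j$, all of degree zero in $z_j$.

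**Lemma 7.** *Over any infinite field, let $Q$ be a quotient of $G$ of dimension $r+1$. Let $a_1,\dots,a_r$ be rational functions, with $a_j$ of degree zero in $z_j$. If $\nabla_1\cdots\nabla_r\big(\sum_ja_j\bar z_j\big)=0$, then every $a_j$ is trivial.*

**Proof.** We use induction on $r$. Suppose $\delta_j\prod_{i\ne j}\nabla_ia_j\ne0$. This function has degree zero in $z_j$ and vanishes at $z_j=z_j'$, so it has a polar divisor involving $z_j$. That divisor comes from an irreducible factor $\pi$ of the denominator of $a_j$, evaluated at one copy of each variable.

Let $\Sigma\ni j$ index the vector variables that $\pi$ involves, and let $\Sigma'$ be its complement. Terms that use a different copy of a variable in $\Sigma$ have no pole on the divisor. Hence $\nabla_{\Sigma'}a_j$ has a pole along $\pi=0$. For the same reason, expanding $\nabla_\Sigma$ in the hypothesis shows that
$$\nabla_{\Sigma'}\Big(\sum_ia_i\bar z_i\Big)\quad\text{is regular along }\pi=0.\tag{6}$$

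Let $\mathcal O$ be the local ring of $\pi=0$ in $G^\Sigma$. The $\bar z_i$ with $i\in\Sigma$ are independent over its residue field, because their dependence locus has codimension at least two. They therefore span a direct summand of $Q\otimes\mathcal O$.

Suppose the greatest pole order along $\pi=0$ of the $a_i$ with $i\in\Sigma'$ is $h>0$. Project (6) modulo the summand, multiply by $\pi^h$, and reduce modulo $\pi$. The reductions of the $\pi^ha_i$, $i\in\Sigma'$, satisfy the hypothesis of the lemma in the variables $\Sigma'$, over the residue field. By induction they are trivial. Lift their decompositions term by term, divide by $\pi^h$, and subtract the results from the $a_i$. This lowers $h$ and does not change the expression in (6).

We may therefore assume that the $a_i$ with $i\in\Sigma'$ are regular. Then $\sum_{i\in\Sigma}(\nabla_{\Sigma'}a_i)\bar z_i$ is regular, and so are its coefficients. This contradicts the pole of $\nabla_{\Sigma'}a_j$. ∎

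**Lemma 8.** *If $(r-1)!$ is invertible, then $K_Q(X)=0$ for $|X|$ large.*

**Proof.** We use induction on $r$.

*Restriction is eventually injective.* Since $U_{X\cup\{j\}}/P_j=U_X$, there is a restriction map $K_Q(X\cup\{j\})\to K_Q(X)$. A class in its kernel has a representative with $\alpha_i=P_j\wedge\alpha_i'$ for $i\in X$; for $r=1$ this means $\alpha_i=0$.

For $r\ge2$, the family $(\alpha_i')$ is a cocycle for $Q/\bar w_j$. By induction it is the coboundary of some $\alpha'$ when $X$ is large. Subtracting the coboundary of $P_j\wedge\alpha'$ makes $\alpha_i=0$ for $i\in X$. In either case the cocycle equation now gives $\alpha_j=0$.

So $\dim K_Q(X)$ is eventually constant, and all further restriction maps are bijective. Fix $X$ in this range and $c\in K_Q(X)$, and regard the $w_i$, $i\in X$, as constants.

*The extensions of $c$ are rational.* For each set $Y$ of further generic vectors, $c$ extends uniquely to a class $(\alpha_i)\in K_Q(X\cup Y)$, defined over the field generated by $Y$.

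Choose $X_0\subset X$ with $t$ elements, and let $(\ell_b)$ be the basis dual to $(w_b)_{b\in X_0}$. The $P_i$ with $i\notin X_0$ form a basis of $U_{X\cup Y}$, and $P_b=-\sum_{i\notin X_0}\ell_b(w_i)P_i$. For an $(r-1)$-tuple $T$ of distinct members of $Y$ and $y\in Y\setminus T$, let $\alpha(T;y)$ be the coefficient of $P_T$ in $\alpha_y$. The difference
$$\varphi(T;y,y')=\alpha(T;y)-\alpha(T;y')$$
depends only on the class, and is compatible with restriction. By uniqueness, it is given by a single rational function of the vectors $T,y,y'$, alternating in $T$.

Rescaling the vector $y$ gives an isomorphic complex in which only $P_y$ is rescaled. Hence $\varphi$ has degree zero in $y$. Fixing $y'$ at a general value, we can write $\varphi(T;y,y')=a(T;y)-a(T;y')$, with $a$ rational and of degree zero in $y$.

The coefficient of $P_{z_1}\wedge\dots\wedge P_{z_r}$ in the cocycle equation, for $z_1,\dots,z_r\in Y$, shows that
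$$\sum_j(-1)^{j-1}a(z_1,\dots,\widehat{z_j},\dots,z_r;z_j)\,\bar z_j$$
is a sum of terms, each a linear function of one $z_j$ times a function of the others. These terms come from the $P_b\wedge\alpha_b$, and from the differences $\alpha(T;y)-a(T;y)$, which do not depend on $y$. Letting the $z_j$ run over $r$ disjoint sets of $t+1$ generic vectors, we see that $\nabla_1\cdots\nabla_r$ kills the sum.

By Lemma 7, $\varphi$ is a sum of functions, each linear in one member of $T$. Antisymmetrizing, which uses the hypothesis on $(r-1)!$, gives
$$\varphi(\,\cdot\,;y,y')=\sum_b\ell_b\wedge g_b(\,\cdot\,;y,y')$$
with the $g_b$ skew-symmetric. For $r=1$ this reads $\varphi=0$.

*The class is zero.* Take $Y$ large, and restrict the class from $X\cup Y$ to $Y$. In $U_Y$ we have $\sum_{z\in Y}\ell_b(z)P_z=0$. The last formula therefore says that $\alpha_y$ and $\alpha_{y'}$ agree modulo $P_y$ and $P_{y'}$, for all $y\neq y'$.

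Choose a basis of $U_Y$ among the $P_y$. By this pairwise agreement, there is one $\alpha\in\wedge^{r-1}U_Y$ inducing $\alpha_y$ for every $y$ in the basis. Subtract its coboundary. Each remaining $\alpha_{y'}$ then vanishes modulo every basis vector. Since $\dim U_Y/P_{y'}>r-1$, it is zero.

So the restriction to $Y$ is zero. Restriction is injective, hence $c=0$. ∎

Lemma 8 with $Q=G$ proves (iii). This completes the proofs of Theorems 2 and 1. ∎
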